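\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\Real}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\ig}{I^{\mathcal G}}
\newcommand{\vg}{\mathrm{VAR}^{\mathcal G}}
\newcommand{\cov}{\mathrm{Cov}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\eps}{\epsilon}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Geometric influences and correlation]{Geometric Influences and
Correlation Inequalities: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keller, Mossel and Sen bounded the correlation of two increasing subsets of
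Gaussian space from below in terms of their geometric influences, in analogy
with a theorem of Talagrand on the discrete cube. We give a short proof of
their theorem. Apart from the Hermite expansion, it uses only the
inequalities of Jensen and Cauchy--Schwarz. In particular, it needs neither
hypercontractivity nor an estimate comparing different Fourier levels. The
same argument yields their second correlation bound, and Talagrand's theorem
follows as a corollary. For completeness we add a short proof, based on
hypercontractivity, of their noise sensitivity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}
Let $\nu$ be the uniform measure on $\{-1,1\}$ and let
$A\subseteq\{-1,1\}^n$. The \emph{influence} $I_i(A)$ is the
$\nu^{\otimes n}$-measure of the set of points at which $\1_A$ changes its
value when the $i$-th coordinate is flipped. A function on $\{-1,1\}^n$ or on
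$\Real^n$ is \emph{increasing} if it is nondecreasing in every coordinate. A
set is increasing if its characteristic function is.
\end{definition}

Harris~\cite{Harris} and Kleitman~\cite{Kleitman} showed that the correlation
of two increasing subsets of the cube is never negative.
Talagrand~\cite{Talagrand} made this quantitative. Throughout the paper,
$\varphi(x)=x/\log(e/x)$ for $0<x\le 1$, and $\varphi(0)=0$.

\begin{theorem}[Talagrand]\label{thm:cube}
There is a universal $c>0$ such that all increasing sets
$A,B\subseteq\{-1,1\}^n$ satisfy
\[
\nu^{\otimes n}(A\cap B)-\nu^{\otimes n}(A)\nu^{\otimes n}(B)
\ge c\,\varphi\Big(\sum_{i=1}^n I_i(A)I_i(B)\Big).
\]
\end{theorem}

The Gaussian counterpart of this theorem is phrased in terms of the following
notion, introduced by Keller, Mossel and Sen in~\cite{KMS1}. All sets and
functions on $\Real^n$ are taken to be Borel.

\begin{definition}
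Let $\mu$ be the standard Gaussian measure on $\Real$. For
$J\subseteq\Real$ put
\[
\mu^+(J)=\liminf_{\eps\downarrow0}\frac{\mu(J+[-\eps,\eps])-\mu(J)}{\eps}.
\]
For $A\subseteq\Real^n$ and $x\in\Real^n$, let
$A_i^x=\{y\in\Real:(x_1,\dots,x_{i-1},y,x_{i+1},\dots,x_n)\in A\}$. The
\emph{geometric influence} of the $i$-th coordinate on $A$ is
\[
\ig_i(A)=\int\mu^+(A_i^x)\,\mu^{\otimes n}(dx).
\]
\end{definition}

Our main purpose is to give an elementary proof of the principal result
of~\cite{KMS2}.

\begin{theorem}[Keller--Mossel--Sen]\label{thm:main}
For every $n$ and all increasing sets $A,B\subseteq\Real^n$,
\[
\mu^{\otimes n}(A\cap B)-\mu^{\otimes n}(A)\mu^{\otimes n}(B)
\ge\frac1{900}\,\varphi\Big(\sum_{i=1}^n\ig_i(A)\ig_i(B)\Big).
\]
\end{theorem}

The constant is left unspecified in~\cite{KMS2}, where the theorem is derived
from a functional form of Theorem~\ref{thm:cube} by the central limit theorem
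and two approximation arguments. Talagrand's proof, in turn, combines an
induction on $n$ with a delicate bound on the second Fourier level in terms
of the first. Kalai, Keller and Mossel~\cite{KKM} replaced the induction by a
semigroup argument, which relies on such bounds for all levels
(see~\cite{KK}). Eldan~\cite{Eldan} found a direct Gaussian proof of a
stronger statement, using stochastic calculus, the transport-entropy
inequality, and a bound on the third level in terms of the first. Recently
Chang, Li, Wang and Wang~\cite{CLWW} gave short proofs of these level bounds
on the cube, by real and complex hypercontractivity and Riesz transforms. De,
Nadimpalli and Servedio~\cite{DNS} avoid level bounds by means of complex
analysis, but obtain $\log^2$ in place of $\log$.

The proof given here has two steps. The first is standard: the covariance
dominates an integral, over the correlation parameter, of noisy inner
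products of nonnegative functions $u_i,v_i$ whose means are the influences.
The second replaces all the level bounds by a single lemma
(Lemma~\ref{lem:key}). It says that a nonnegative function $u$, averaged over
enough noise, is at least half its mean on most of the space. To prove it we
write a Gaussian vector $X$ as a sum of $m$ independent pieces, and observe
that weighting by $u(X)$ cannot have much effect on a typical piece once $m$
is large compared with $\log(\|u\|_2/\|u\|_1)$.

The argument gives at the same time the second correlation bound
of~\cite{KMS2}, which was proved there by Borell's reverse hypercontractive
inequality~\cite{Borell}. Here and below, a term with zero numerator is read
as zero.

\begin{theorem}[Keller--Mossel--Sen]\label{thm:alt}
For every $n$ and all increasing sets $A,B\subseteq\Real^n$,
\[
\mu^{\otimes n}(A\cap B)-\mu^{\otimes n}(A)\mu^{\otimes n}(B)
\ge\frac1{900}\sum_{i=1}^n
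\frac{\ig_i(A)\ig_i(B)}{\sqrt{\log(e/\ig_i(A))\log(e/\ig_i(B))}}.
\]
\end{theorem}

Several ingredients of the proof come from earlier work. The covariance
formula and the preliminary smoothing appear in the proof of
Theorem~\ref{thm:alt} in~\cite{KMS2}, and monotonicity of the correlation
along the semigroup is the main tool of~\cite{KKM}. The joint $L^2$ bound on
the smoothed derivatives, and the final use of Jensen's inequality over the
coordinates, occur in~\cite[Section~3]{Eldan} and in~\cite{CLWW}, where they
serve to prove level bounds. Lemma~\ref{lem:key} is a weak form of reverse
hypercontractivity. The principle behind its proof, that conditioning hardly
changes most of many independent variables, is familiar from Raz's parallel
repetition theorem~\cite{Raz}. What we believe to be new is that this
principle, applied directly to the covariance formula, already gives the
sharp logarithm.

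\medskip

The remaining main result of~\cite{KMS2} is a Gaussian version of the
Benjamini--Kalai--Schramm (BKS) theorem~\cite{BKS}, in the quantitative form
due to Keller and Kindler~\cite{KK}.

\begin{definition}
Let $Z,Z'$ be independent standard Gaussian vectors in $\Real^n$. For a
bounded function $f$ and $0<\rho<1$, put
\[
\vg(f,\rho)=\cov\big(f(Z),f(\sqrt{1-\rho^2}\,Z+\rho Z')\big).
\]
\end{definition}

\begin{theorem}[Keller--Mossel--Sen]\label{thm:bks}
For every $n$, every $A\subseteq\Real^n$ and every $\rho\in(0,1)$,
\[
\vg(\1_A,\rho)\le\Big(\sum_{i=1}^n\ig_i(A)^2\Big)^{\rho^2/9}.
\]
\end{theorem}

We include a proof because it follows quickly from the same identities. It
does use hypercontractivity, and its method is known. A direct semigroup
proof was given by Bouyrie~\cite{Bouyrie}. The combination of
hypercontractivity and H\"older's inequality used here appears on the cube
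in~\cite[Lemma~6]{IZ}, and to our recollection in van Handel's
lectures~\cite{Rosenthal}.

\medskip

The plan of the paper is the following. Section~\ref{sec:fkg} proves a
functional form of Theorems~\ref{thm:main} and~\ref{thm:alt}, and
Section~\ref{sec:sets} specializes it to sets. These two sections contain the
whole proof of the main theorem. Section~\ref{sec:bks} treats noise
sensitivity, Section~\ref{sec:cube} returns to the discrete cube, and
Section~\ref{sec:open} lists some questions.

\section{A Direct Approach to the Refined Gaussian FKG Inequality}
\label{sec:fkg}

Expectations $\E_\mu$, covariances, norms and inner products of functions on
$\Real^n$ refer to $\mu^{\otimes n}$. This section is devoted to the
following statement, which requires no smoothness.

\begin{theorem}\label{thm:func}
Let $f,g:\Real^n\to[-1,1]$ be increasing. Put $a_i=\E_\mu[x_if]$,
$b_i=\E_\mu[x_ig]$ and $W=\sum_{i=1}^na_ib_i$. Then $a_i,b_i,W\in[0,1]$, and
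\[
\cov(f,g)\ge\frac1{900}\max\bigg\{\varphi(W),\ \sum_{i=1}^n
\frac{a_ib_i}{\sqrt{\log(e/a_i)\log(e/b_i)}}\bigg\}.
\]
\end{theorem}

If $f$ and $g$ are continuously differentiable, integration by parts gives
$a_i=\E_\mu[\partial_if]$ and $b_i=\E_\mu[\partial_ig]$. So
Theorem~\ref{thm:func} contains both functional correlation bounds
of~\cite{KMS2}.

\subsection{The covariance formula}

\begin{definition}
For a bounded function $f$ and a standard Gaussian vector $Z$, the
Ornstein--Uhlenbeck operators are
\[
T_sf(x)=\E f\big(sx+\sqrt{1-s^2}\,Z\big),\qquad 0\le s\le1.
\]
For $0<s<1$ the function $T_sf$ is smooth with bounded gradient, and we set
$D_i^sf=s^{-1}\partial_iT_sf$. We abbreviate $D_i^{1/\sqrt2}$ to $D_i$.
\end{definition}

We use the following textbook facts (see~\cite[Chapter~11]{ODonnell}). The
normalized Hermite polynomials $h_\alpha$, $\alpha\in\mathbb Z_{\ge0}^n$,
form an orthonormal basis of $L^2(\mu^{\otimes n})$, with $h_0=1$ and
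$h_{e_i}=x_i$. They satisfy $T_sh_\alpha=s^{|\alpha|}h_\alpha$, where
$|\alpha|=\sum_i\alpha_i$, so that
$\langle u,T_{ss'}v\rangle=\langle T_su,T_{s'}v\rangle$. Also
$\langle\partial_iF,h_\alpha\rangle
=\sqrt{\alpha_i+1}\,\langle F,h_{\alpha+e_i}\rangle$ for bounded smooth $F$
with bounded gradient, by integration by parts. Writing
$\hat f(\alpha)=\langle f,h_\alpha\rangle$, we therefore have
\begin{equation}\label{eq:expansion}
D_i^sf=\sum_{\alpha:\,\alpha_i\ge1}\sqrt{\alpha_i}\,s^{|\alpha|-1}
\hat f(\alpha)\,h_{\alpha-e_i}.
\end{equation}

\begin{lemma}\label{lem:cov}
Let $f,g:\Real^n\to\Real$ be bounded. Then:
\begin{enumerate}
\item[(i)] $\E_\mu[D_if]=\E_\mu[x_if]$ and
$\sum_i\|D_if\|_2^2\le\var(f)$.
\item[(ii)] If $f$ and $g$ are increasing, then $D_if\ge0$, $D_ig\ge0$ and
\[
\cov(f,g)\ge\frac12\sum_{i=1}^n\int_0^1\langle D_if,T_rD_ig\rangle\,dr.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
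(i) The constant term in~\eqref{eq:expansion} is $\hat f(e_i)$. Since
$k2^{1-k}\le1$ for all integers $k\ge1$,
\[
\sum_i\|D_if\|_2^2=\sum_{\alpha\ne0}|\alpha|2^{1-|\alpha|}\hat f(\alpha)^2
\le\var(f).
\]

(ii) Let $S(t)=\sum_{\alpha\ne0}t^{|\alpha|}\hat f(\alpha)\hat g(\alpha)$.
The coefficients are absolutely summable, so $S$ is continuous on $[0,1]$,
with $S(0)=0$ and $S(1)=\cov(f,g)$. By~\eqref{eq:expansion}, for all bounded
$f$ and $g$,
\begin{equation}\label{eq:Sprime}
S'(s^2r)=\sum_{i=1}^n\langle D_i^sf,T_rD_i^sg\rangle
\qquad(0<s<1,\ 0\le r\le1).
\end{equation}
If $f$ and $g$ are increasing, so are $T_sf$ and $T_sg$, whence
$D_i^sf,D_i^sg\ge0$. Thus $S'\ge0$ on $(0,1)$, and
$S(1)\ge S(1/2)=\frac12\int_0^1S'(r/2)\,dr$. Now apply~\eqref{eq:Sprime} with
$s^2=1/2$.
\end{proof}

\subsection{Splitting a Gaussian vector}

For a bounded function $u\ge0$ with $\|u\|_1>0$, let
\[
\ell(u)=\log\frac{e\|u\|_2}{\|u\|_1}\ \ge1.
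\]

\begin{lemma}\label{lem:key}
If $0\le s\le(56\,\ell(u))^{-1/2}$, then $T_su\ge\frac12\|u\|_1$ outside a
set of measure at most $1/4$.
\end{lemma}

\begin{proof}
Normalize $\|u\|_1=1$. Let $U=\{T_su<1/2\}$, $\delta=\mu^{\otimes n}(U)$ and
$m=\lfloor56\,\ell(u)\rfloor$. Then $ms^2\le1$ and $m\ge56\log\|u\|_2$. Take
independent standard Gaussian vectors $Z_0,\dots,Z_m$ in $\Real^n$ and put
\[
X=s(Z_1+\dots+Z_m)+\sqrt{1-ms^2}\,Z_0,\qquad
N=\#\{1\le j\le m:Z_j\in U\}.
\]
The vector $X$ is standard Gaussian, and $\E[u(X)\mid Z_j]=T_su(Z_j)$ for
$1\le j\le m$. Hence
\[
\E[u(X)N]=m\,\E_\mu[\1_U\,T_su]\le m\delta/2.
\]
Apply Jensen's inequality with respect to the probability density $u(X)$, and
then the Cauchy--Schwarz inequality. As $N$ is binomial with parameters $m$
and $\delta$, this gives
\[
2^{-m\delta/4}\le\E\big[u(X)2^{-N/2}\big]
\le\|u\|_2\big(\E\,2^{-N}\big)^{1/2}
=\|u\|_2\,(1-\delta/2)^{m/2}\le\|u\|_2\,e^{-m\delta/4}.
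\]
Since $(1-\log2)/4>1/14$, we get $m\delta/14\le\log\|u\|_2\le m/56$. That is,
$\delta\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:func}]
Let $u_i=D_if$ and $v_i=D_ig$. By Lemma~\ref{lem:cov} these functions are
nonnegative, $\|u_i\|_1=a_i$, $\|v_i\|_1=b_i$, and
\begin{equation}\label{eq:budget}
\sum_i\|u_i\|_2^2\le1,\qquad\sum_i\|v_i\|_2^2\le1.
\end{equation}
In particular $a_i,b_i,W\in[0,1]$. All the integrands in
Lemma~\ref{lem:cov}(ii) are nonnegative, so we may assume $W>0$ and keep only
the indices with $a_ib_i>0$.

Fix such an $i$. Every $r$ between $0$ and
$1/\big(56\sqrt{\ell(u_i)\ell(v_i)}\big)$ is a product $ss'$ with
$0\le s\le(56\,\ell(u_i))^{-1/2}$ and $0\le s'\le(56\,\ell(v_i))^{-1/2}$. By
Lemma~\ref{lem:key}, the inequalities $T_su_i\ge a_i/2$ and
$T_{s'}v_i\ge b_i/2$ both hold on a set of measure at least $1/2$. Therefore
\[
\langle u_i,T_rv_i\rangle=\langle T_su_i,T_{s'}v_i\rangle\ge a_ib_i/8.
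\]
Inserting this in Lemma~\ref{lem:cov}(ii), we obtain
\begin{equation}\label{eq:common}
\cov(f,g)\ge\frac1{896}\sum_i\frac{a_ib_i}{\sqrt{\ell(u_i)\ell(v_i)}}.
\end{equation}

By~\eqref{eq:budget}, $\ell(u_i)\le\log(e/a_i)$ and $\ell(v_i)\le\log(e/b_i)$,
which gives the second bound of the theorem. For the first, put
$y_i=\|u_i\|_2\|v_i\|_2/(a_ib_i)\ge1$. Both $\ell(u_i)$ and $\ell(v_i)$ are at
most $\log(ey_i)$, and $\sum_ia_ib_iy_i\le1$ by~\eqref{eq:budget} and
Cauchy--Schwarz. The function $1/\log(ey)$ is convex and decreasing on
$[1,\infty)$. So Jensen's inequality, with weights $a_ib_i/W$, shows that the
sum in~\eqref{eq:common} is at least
\[
\sum_i\frac{a_ib_i}{\log(ey_i)}
\ge\frac{W}{\log\big(e\sum_ia_ib_iy_i/W\big)}\ge\varphi(W).\qedhere
\]
\end{proof}

\section{Characteristic Functions of Increasing Sets}\label{sec:sets}

No approximation is needed to pass to sets, because the geometric influences
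of an increasing set are its first Hermite coefficients.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:alt}]
Each fiber $J=A_i^x$ of an increasing set $A$ is empty, or all of $\Real$, or
an upper half-line with a finite endpoint $t$. In the last case
\[
\mu^+(J)=\frac{e^{-t^2/2}}{\sqrt{2\pi}}=\int_Jy\,\mu(dy),
\]
and in the first two cases $\mu^+(J)=0=\int_Jy\,\mu(dy)$. By Fubini's
theorem, $\ig_i(A)=\E_\mu[x_i\1_A]$, and likewise for $B$. Apply
Theorem~\ref{thm:func} to $f=\1_A$ and $g=\1_B$.
\end{proof}

\begin{remark}
Neither of the two bounds implies the other, and it is asked
in~\cite[Section~6]{KMS2} whether one inequality can combine their
advantages. Inequality~\eqref{eq:common} implies both, up to the constant.
Its right side, however, involves the norms $\|D_if\|_2$ and $\|D_ig\|_2$ as
well as the influences.
\end{remark}

\section{The Gaussian BKS Theorem}\label{sec:bks}

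This section is not used in the proofs of the correlation bounds. We rely on
one case of Nelson's hypercontractive inequality~\cite{Nelson}: every
$u\in L^{3/2}(\mu^{\otimes n})$ satisfies
$\|T_{1/\sqrt2}\,u\|_2\le\|u\|_{3/2}$.

\begin{theorem}\label{thm:bksfunc}
Let $f:\Real^n\to[-1,1]$ and $H=\sum_i\|D_if\|_1^2$. Then
$\vg(f,\rho)\le H^{\rho^2/9}$ for every $\rho\in(0,1)$.
\end{theorem}

\begin{proof}
Let $u_i=D_if$ and $S(t)=\sum_{\alpha\ne0}t^{|\alpha|}\hat f(\alpha)^2$. The
coefficients of $S$ are nonnegative, so $S(1/4)\le S'(1/4)$.
By~\eqref{eq:Sprime}, Nelson's inequality, H\"older's inequality (twice) and
Lemma~\ref{lem:cov}(i),
\[
S'(1/4)=\sum_i\|T_{1/\sqrt2}\,u_i\|_2^2\le\sum_i\|u_i\|_{3/2}^2
\le\sum_i\|u_i\|_1^{2/3}\|u_i\|_2^{4/3}\le H^{1/3}.
\]
Put $\lambda=\rho^2/3$, so that
$\sqrt{1-\rho^2}\le e^{-\rho^2/2}\le4^{-\lambda}$. Since $S(1)\le1$,
H\"older's inequality for the series defining $S$ gives
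\[
\vg(f,\rho)=S\big(\sqrt{1-\rho^2}\big)\le S(4^{-\lambda})
\le S(1/4)^\lambda S(1)^{1-\lambda}\le H^{\rho^2/9}.\qedhere
\]
\end{proof}

Theorem~\ref{thm:bks}, and its version for differentiable functions
in~\cite{KMS2}, follow from Theorem~\ref{thm:bksfunc} and the next lemma.

\begin{lemma}
If $f$ is bounded and continuously differentiable, then
$\|D_if\|_1\le\|\partial_if\|_1$. For every $A\subseteq\Real^n$ we have
$\|D_i\1_A\|_1\le\ig_i(A)$.
\end{lemma}

\begin{proof}
The operator $D_i$ is the one-dimensional operator $D$ acting on the $i$-th
coordinate, followed by $T_{1/\sqrt2}$ acting on the other coordinates. The
latter is a contraction of $L^1$, so by Fubini's theorem we may take $n=1$.
If $h$ is bounded and locally Lipschitz with $h'\in L^1(\mu)$, integration by
parts gives $Dh=T_{1/\sqrt2}\,h'$, and hence $\|Dh\|_1\le\|h'\|_1$. This
proves the first assertion.

For the second, we may assume that $A\subseteq\Real$ is nonempty and
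$\mu^+(A)<\infty$. Let
\[
h_\eps(y)=\max\{0,\,1-\operatorname{dist}(y,A)/\eps\},\qquad
R_\eps=(A+[-\eps,\eps])\setminus A.
\]
Outside $R_\eps$ the function $h_\eps$ agrees with $\1_A$. It is extremal at
such points, so its derivative vanishes there whenever it exists. Thus
$|h_\eps'|\le\eps^{-1}\1_{R_\eps}$ almost everywhere. By
Lemma~\ref{lem:cov}(i),
\[
\|D\1_A\|_1\le\|h_\eps'\|_1+\|D(\1_A-h_\eps)\|_2
\le\mu(R_\eps)/\eps+\mu(R_\eps)^{1/2}.
\]
Let $\eps\downarrow0$ along a sequence on which
$\mu(R_\eps)/\eps\to\mu^+(A)$.
\end{proof}

\section{Other Probability Spaces}\label{sec:cube}

In~\cite[Section~5]{KMS2}, the Gaussian correlation bounds are transferred to
finite product spaces by pulling sets back under a monotone map. Since our
proof does not use the discrete cube, this transfer now proves Talagrand's
theorem itself (as it does in~\cite{Eldan}).

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
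Let $A_G,B_G\subseteq\Real^n$ be the preimages of $A,B$ under the
coordinatewise sign map, with $\operatorname{sign}(0)=1$. They are increasing
and have the same correlation as $A$ and $B$. A fiber of $A_G$ in direction
$i$ equals $[0,\infty)$ with probability $I_i(A)$, and is otherwise empty or
all of $\Real$. Hence $\ig_i(A_G)=I_i(A)/\sqrt{2\pi}$, and likewise for $B$.

As $I_i(A)$ is the $\nu^{\otimes n}$-mean of $x_i(2\cdot\1_A-1)$, Bessel's
inequality and Cauchy--Schwarz show that $w=\sum_iI_i(A)I_i(B)\le1$. By
Theorem~\ref{thm:main}, the correlation is at least
\[
\frac1{900}\,\varphi\Big(\frac{w}{2\pi}\Big)
\ge\frac{\varphi(w)}{900\cdot2\pi(1+\log2\pi)}.\qedhere
\]
\end{proof}

\section{Open Problems}\label{sec:open}

The argument leaves several questions unanswered.
\begin{enumerate}
\item We have not tried to optimize the constant in Theorem~\ref{thm:main}.
What is its best value?

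\item When one of the functions is antipodal, Eldan~\cite{Eldan} showed that
the logarithm in $\varphi$ may be replaced by its square root (see
also~\cite{CLWW}). Can this be proved by a variant of Lemma~\ref{lem:key}?

\item Lemma~\ref{lem:key} controls only the lower tail of $T_su$, whereas
Theorem~\ref{thm:bks} requires an upper bound on $\|T_su\|_2$. Does the
splitting argument lead to an equally short proof of
Theorem~\ref{thm:bks} without hypercontractivity?
\end{enumerate}

\end{document}
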